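\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\BC}{\mathbb C}
\newcommand{\BE}{\mathbb E}
\newcommand{\BP}{\mathbb P}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Population Recovery from the Deletion Channel\\ with a Nearly Linear Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{population recovery} from the deletion channel, one must learn a distribution on $\ell$ unknown $n$-bit strings from samples whose bits have been deleted at random. At a constant deletion rate, Narayanan showed that $\exp(\tilde O(n^{1/3})\ell^2)$ samples suffice. The recent quasipolynomial bounds for trace reconstruction, which is the case $\ell=1$, can be used to reduce this to $\exp(\ell^2\operatorname{polylog} n)$. The known lower bound is $n^{\Omega(\ell)}$, for $\ell\le n^{0.499}$.

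We show that $\exp\big((\ell\log^3 n)^{1+o(1)}\big)$ samples suffice, and we give an algorithm whose sample complexity and runtime are both $\exp\big(\ell^{1+o(1)}\operatorname{polylog} n\big)$. We also extend the lower bound to $\ell$ linear in $n$. Consequently, for every $\ell\le n$ that exceeds all powers of $\log n$, the optimal sample complexity and the optimal runtime are both $\exp(\ell^{1+o(1)})$.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Population recovery} is the task of learning a distribution over $\{0,1\}^n$ when every sample passes through a noisy channel \cite{DRWY12}. If the channel erases or flips bits at a constant rate, sparse distributions can be learned in polynomial time \cite{MS13,DST16}. Ban et al.\ \cite{BCFSS19} posed the problem for the \emph{deletion channel}. This channel keeps each bit independently with probability $p$, deletes it with probability $q=1-p$, and closes up the gaps. Its output is called a \emph{trace}.

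\medskip
\noindent\textbf{Population Recovery Problem:} We are given integers $n\ge4$ and $\ell\ge1$, and reals $0<p,\eps<1$. An unknown distribution $\cD$ on $\{0,1\}^n$ has at most $\ell$ strings in its support. Each sample is a trace of a fresh string drawn from $\cD$. With probability at least $2/3$, we must output a distribution within total variation distance $\eps$ of $\cD$.
\medskip

The case $\ell=1$ is \emph{trace reconstruction}. For constant $p$, its sample complexity was bounded by $\exp(O(n^{1/3}))$ \cite{DOS17,NP17} and then by $\exp(\tilde O(n^{1/5}))$ \cite{Chase21}. In 2026, Burudgunte, Valiant and Wang \cite{BVW26} proved a quasipolynomial bound. Preprints of OpenAI then obtained $\exp(O(p^{-1}\log^3 n\,(\log\log n)^6))$ samples and time \cite{OAIa,OAIb}, and a lower bound of $n^{\Omega(\log\log n)}$ for constant $p$ \cite{OAIc}. With the dependence on $n$ now quasipolynomial, the main question for mixtures is the dependence on $\ell$.

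\subsection{Our Results}

Throughout, $\log$ has base $2$. The best bounds for mixtures that we know of in the literature are due to Narayanan.

\begin{theorem}[\cite{Nar21}]\label{thm:old}
Population recovery can be solved with $\eps^{-2}\exp(O(n^{1/3}(\log n)^{2/3}\ell^2p^{-2/3}))$ samples. It can also be solved with $\eps^{-2}\log\eps^{-1}\exp(O(n^{1/3}(\log n)^{2/3}\ell^3p^{-2/3}))$ samples and time.
\end{theorem}

Our main theorem makes the exponent polylogarithmic in $n$ and nearly linear in $\ell$.

\begin{theorem}\label{thm:main}
For an absolute constant $C$, population recovery can be solved with $\eps^{-2}\exp(\Lambda_1/p)$ samples, where
\[\Lambda_1=\ell\,(\log n)^3\cdot 2^{C\sqrt{\log(\ell\log n)}}=(\ell\log^3n)^{1+o(1)}.\]
\end{theorem}

At the price of a larger power of $\log n$, we obtain the same bound on the runtime. No lower bound on the mixture weights is assumed.

\begin{theorem}\label{thm:alg}
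For an absolute constant $C$, population recovery can be solved with $\eps^{-2}\exp(\Lambda_2/p)$ samples and time, where
\[\Lambda_2=\ell\cdot\big(2^{\sqrt{\log\ell}}\log n\big)^{C}.\]
\end{theorem}

Runtimes suppress factors polynomial in $\log\eps^{-1}$ and in the bit length of $p$. The proof of Theorem \ref{thm:alg} is self-contained. The proof of Theorem \ref{thm:main} quotes one proposition of \cite{OAIa}, which supplies the exponent $3$.

The next bound is better when $p$ is very small. In this regime \cite{Nar21} uses $\eps^{-O(\log p^{-1})}\exp(O(\ell^3\sqrt n\log n\log p^{-1}))$ samples. We reduce the power of $\ell$ from $3$ to $\frac12+o(1)$, at the cost of extra factors of $\log n$ in the exponent.

\begin{theorem}\label{thm:smallp}
In Theorems \ref{thm:main} and \ref{thm:alg}, the exponent $\Lambda_i/p$ may be replaced by $O(\sqrt{n\Lambda_i}\,\log(2/p))$.
\end{theorem}

Ban et al.\ \cite{BCFSS19} proved a lower bound of $\Omega(n/\ell^2)^{(\ell+1)/2}/\ell^{3/2}$ samples for constant $p$ and $\ell\le\sqrt n$. We give one that remains exponential in $\ell$ up to $\ell=\Theta(n)$.

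\begin{theorem}\label{thm:lower}
If $\ell\le n/8$ and $\eps<1/2$, then population recovery requires at least
$\frac1{3n}\big(\frac{qn}{2p\ell}\big)^{\ell-1/2}$ samples.
\end{theorem}

\begin{corollary}\label{cor:tight}
Fix $p\in(0,1)$ and $\eps\in(0,1/2)$, and let $m=\min(\ell,n)$. If $\log m/\log\log n\to\infty$, then the optimal sample complexity and the optimal runtime of population recovery are both $\exp(m^{1+o(1)})$.
\end{corollary}

\subsection{Comparison to Trace Reconstruction}\label{sec:compare}

The results of \cite{BVW26,OAIa,OAIb} concern one string, but they imply a bound for mixtures, and this is the right benchmark for Theorem \ref{thm:main}. From one trace of $x$ one can simulate $2\ell$ independent traces of $x$ with retention probability $p/(2\ell)$, by assigning each surviving bit to a random subset of the copies. (This device appears for three copies in \cite{BVW26}.) Running a different two-string test on each copy and multiplying the results singles out one string among $2\ell$. By \cite{OAIb} and the argument of Section \ref{sec:finish}, this gives
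\[\eps^{-2}\exp\big(O(\ell^2\,p^{-1}\log^3n\,(\log\log n)^6)\big)\]
samples. One factor of $\ell$ counts the tests, and the other comes from the reduced retention probability. Theorem \ref{thm:main} removes almost all of the second factor. It improves on the benchmark once $\ell\ge2^{C'\sqrt{\log\log n}}$, for a constant $C'$. For smaller $\ell$, both exponents are $(\log n)^{3+o(1)}/p$.

In terms of population size, Theorem \ref{thm:old} is subexponential in $n$ for $\ell$ up to about $n^{1/3}$, and the benchmark for $\ell$ up to about $n^{1/2}$. Our algorithm is subexponential for $\ell$ up to $n^{1-o(1)}$, and by Theorem \ref{thm:lower} no algorithm is subexponential for $\ell=\Omega(n)$.

The natural final bound would be $\exp(\ell\operatorname{polylog}n)$ for all $\ell$. We obtain it only when $\log\ell=O((\log\log n)^2)$. For larger $\ell$ our exponent has an extra factor $2^{O(\sqrt{\log\ell})}$, and we do not know whether it is necessary.

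\subsection{Outline of Paper}

Section \ref{sec:outline} describes the proofs and their relation to earlier work, and Section \ref{sec:prelim} collects the tools. Theorems \ref{thm:main}, \ref{thm:alg} and \ref{thm:smallp} are proved in Sections \ref{sec:sample}, \ref{sec:alg} and \ref{sec:smallp}. Section \ref{sec:lower} proves Theorem \ref{thm:lower} and Corollary \ref{cor:tight}.

\section{Proof Outline}\label{sec:outline}

\subsection{Techniques of Previous Papers}

Narayanan \cite{Nar21} starts from the statistic $\sum_t x_tz^t$ of \cite{DOS17,NP17}, which separates any two strings. He estimates its first $2\ell$ moments under $\cD$, and uses a Vandermonde bound and Prony's method to separate the components. We also take products of $O(\ell)$ separating statistics.

Burudgunte, Valiant and Wang \cite{BVW26} build much better separating statistics by zooming out from the first position where two strings differ. Since the difference starts abruptly, its Fourier transform is rarely tiny. A product of a few Fourier coefficients whose frequencies cancel then detects the difference at a coarser scale. Each round roughly squares the scale and multiplies the exponent by a constant, so $O(\log\log n)$ rounds suffice.

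The papers \cite{OAIa,OAIb} recast this induction in terms of exponentially weighted sums over positions of the source string. We take several ideas from them: indexing a statistic by its last position, Gaussian windows with shifted contours, and a chain of frequency pairs that fixes the phases. We also use their method in \cite{OAIa} of passing to traces through a single complex strip. Analytic continuation was used for a similar purpose in \cite{CDLSS21}.

\subsection{Our Techniques: Theorem \ref{thm:main}}

These statistics weight a gap of length $g$ between two selected positions by $e^{-sg}$, for a \emph{label} $s=\sigma+\ii\omega$. For small $s$, estimating such a statistic from traces multiplies the exponent by about $1+\omega^2/\sigma$. A round that passes from scale $1/\omega$ to scale $1/\sigma$ creates such a label, which is why one can afford to square the scale. However, labels add when statistics are multiplied. The label $\ell s$ costs $\ell\omega^2/\sigma$, and this is the second factor of $\ell$ in the benchmark.

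Our observation is that the cone $|\omega|\le K\sigma$ is closed under addition, and that every label in it costs only $O(K)$. Indeed, by the time $\omega$ is large, so is $\sigma$, and $e^{-s}$ has moved away from the unit circle. So statistics with labels in a cone can be multiplied at no extra charge.

To stay in the cone, a round may enlarge the scale only by a factor $K$. We therefore use two phases. We take slow rounds until the scale exceeds about $\ell$. From then on we can square the scale, up to a factor of about $\ell$, even with $\ell$-fold products. The slow phase has about $\log\ell/\log K$ rounds, and $K\approx2^{\sqrt{\log\ell}}$ balances the two losses.

\subsection{Our Techniques: Theorem \ref{thm:alg}}

We first give an explicit decoder that recovers one string from its statistics. It runs the induction backwards, computing the phases directly and solving a linear program in each round. (The decoder of \cite{OAIa} instead uses a semidefinite relaxation.)

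To supply the decoder with the statistics of one component, we project all the statistics onto a random line and find a polynomial that isolates that component. Our estimators are biased, so heavy components can hide light ones. We therefore find the heavy components, subtract them, and repeat on the signed residual. The bias shrinks with the residual, which gives the dependence $\eps^{-2}$. No gap between the weights is needed, and this avoids the extra factor of $\ell$ in the runtime bound of Theorem \ref{thm:old}.

\section{Preliminaries}\label{sec:prelim}

We write $\BE_x$ for expectation over a trace $\tilde x$ of $x$. For a binary string $x$ and $z\in\BC^k$, define
\[P(z;x)=\sum_{1\le t_1<\dots<t_k\le|x|}\ \prod_{i=1}^k x_{t_i}z_i^{\,t_i-t_{i-1}-1},\qquad t_0=0.\]
If $|x|\le n$ and all $|z_i|\le1$, then $|P(z;x)|\le n^k$. The following identity is standard; see \cite{CDLSS21,Chase21,Nar21}.

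\begin{proposition}\label{prop:identity}
If $z_i=q+pw_i$ for all $i$, then $\BE_x[P(w;\tilde x)]=p^kP(z;x)$.
\end{proposition}
\begin{proof}
Positions $t_1<\dots<t_k$ all survive with probability $p^k$. The numbers of survivors strictly between consecutive $t_i$ are independent binomials, with generating functions $(q+pw_i)^{t_i-t_{i-1}-1}$.
\end{proof}

For $z\ne1$, put $u=\frac{1+z}{1-z}$, so that $z=\frac{u-1}{u+1}$. Direct calculation gives
\begin{equation}\label{eq:mobius}
\Re u=\frac{1-|z|^2}{|1-z|^2},\qquad\text{and}\qquad |z-q|\le p\iff\Re u\ge q/p.
\end{equation}

If $\xi$ is a centered normal variable of variance $W^{-2}$, then completing the square shows that, for real $\gamma,t$ and any interval $I$,
\begin{align}
e^{-t^2/2W^2}&=e^{\gamma^2W^2/2}\,\BE\big[e^{\ii\xi\gamma W^2}e^{(\gamma+\ii\xi)t}\big],\label{eq:gauss1}\\
e^{-t^2/2W^2}\,\BE\big[e^{\xi t}\mathbf 1_{\xi\in I}\big]&=\BP(\xi+t/W^2\in I).\label{eq:gauss2}
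\end{align}

We will use the two-constants theorem for a half-plane.

\begin{theorem}[{\cite[Section 4.3]{Ransford}}]\label{thm:twoconst}
Let $G$ be analytic with $|G|\le M$ on the closed right half-plane. Suppose $|G(\ii\omega)|\le\eta M$ for all $\omega$ in a measurable set $\Omega\subset\BR$, where $0<\eta\le1$. Then for $a>0$ and $b\in\BR$,
\[|G(a+\ii b)|\le M\eta^\theta,\qquad\text{where}\quad\theta=\frac1\pi\int_\Omega\frac{a\,d\omega}{a^2+(b-\omega)^2}.\]
\end{theorem}

The last tool is needed only for Theorem \ref{thm:main}. Fix strings $x,y\in\{0,1\}^n$ that first differ at position $d$. A \emph{feature} of order $k$ is a function
\[f(x;t)=\sum_{t_1<\dots<t_k=t}x_{t_1}\cdots x_{t_k}\prod_{i<k}z_i^{\,t_{i+1}-t_i},\]
with \emph{gap parameters} $z_i=e^{-a_i+\ii\theta_i}$, $a_i>0$. Put $H_f=\prod_{i<k}(1+1/a_i)$ and
\[\mathcal S_f(s,\omega)=\sum_{t=1}^n\big(f(y;t)-f(x;t)\big)e^{(-s+\ii\omega)(t-d)}.\]
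The following is the proposition ``One multiscale step'' of \cite[Section 3]{OAIa}, with its moment functional taken to be evaluation at $y$.

\begin{theorem}[\cite{OAIa}]\label{thm:step}
There are absolute constants $0<\beta_0,\eta_0<1$ and $C_0,C_1\ge1$ with the following property. Let $0<S\le4$ and $0<S'\le\min(1,\eta_0S)$. Suppose that a feature $f$ of order $k$ satisfies $|\mathcal S_f(s,\omega)|\ge e^{-E}$, where $\beta_0S\le s\le S$, $|\omega|\le2.002s$, and
\[E\ge C_0\big(1+k\ln(2k)+\ln H_f+\ln(1/S')\big).\]
Then some feature $f'$ of order at most $4k$ satisfies $|\mathcal S_{f'}(s',\omega')|\ge e^{-7.98E}$, where $\beta_0S'\le s'\le S'$, $|\omega'|\le2.002s'$, and $H_{f'}\le H_f^4(1+1/(\beta_0S'))^3$.

Moreover, each gap parameter of $f'$ is a nonempty product of at most four gap parameters of $f$ or their conjugates, and at most one \emph{added parameter} $e^{-a+\ii\theta}$ with $a\ge\beta_0S'$ and $|\theta|\le C_1S$.
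\end{theorem}

\section{Sample Complexity Bound}\label{sec:sample}

\subsection{Statistics That Can Be Multiplied}

\begin{defn}
A \emph{diagram} of order $k$ is a weakly connected directed multigraph on $\{0,1,\dots,k\}$ in which each edge $e$ has a label $s_e\in\BC$ with $\Re s_e>0$. We identify it with the function
\[\Phi(x)=\sum_{t_1,\dots,t_k\in[n]}\ \prod_{v=1}^kx_{t_v}\prod_{e=(u,v)}\mathbf 1[t_u<t_v]\,e^{-s_e(t_v-t_u)},\qquad t_0=0.\]
For $K,N\ge1$, a label $\sigma+\ii\omega$ is \emph{$(K,N)$-tame} if $|\omega|\le K\sigma$ or $N\omega^2\le K\sigma$.
\end{defn}

Note that $|\Phi|\le n^k$. A product of diagrams is again a diagram, obtained by gluing the graphs at vertex $0$. This adds the orders and the numbers of edges, and leaves the labels unchanged.

\begin{lemma}\label{lem:cone}
Let $s$ be a nonempty sum of at most $N$ labels, each $(K,N)$-tame, and let $z=e^{-s}$. Then $\Re\frac{1+z}{1-z}\ge\frac1{10K}$.
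\end{lemma}
\begin{proof}
Write $s=\sigma+\ii\omega$. The labels of the first kind contribute at most $K\sigma$ to $|\omega|$. By Cauchy--Schwarz, the others contribute at most $\sum_e\sqrt{K\Re s_e/N}\le\sqrt{K\sigma}$. Also $1-|z|^2\ge\frac12\min(\sigma,1)$.

If $K\sigma\ge1$, then $1-|z|^2\ge1/(2K)$ and $|1-z|^2\le4$. If $K\sigma<1$, then $|\omega|\le2\sqrt{K\sigma}$, so $|1-z|^2\le|s|^2\le5K\sigma$, while $1-|z|^2\ge\sigma/2$. In both cases \eqref{eq:mobius} gives the claim.
\end{proof}

The point of the next lemma is that $N$ does not appear in the exponent.

\begin{lemma}\label{lem:estimator}
Let $\Phi$ be a diagram of order $k$ with at most $N$ edges, all of whose labels are $(K,N)$-tame. Let $0<\delta\le1/2$. Then there is a function $g$ on traces such that $|\BE_x[g(\tilde x)]-\Phi(x)|\le\delta$ for all $x\in\{0,1\}^n$, and
\[|g|\le e^\Lambda,\qquad\text{where}\quad\Lambda=O\Big(\frac Kp\big(k\log n+\log(K/\delta)\big)\Big).\]
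Moreover, $g$ can be evaluated in time $\operatorname{poly}(N)\,e^{O(\Lambda)}$.
\end{lemma}
\begin{proof}
Partition $[n]^k$ according to the relative order of $t_1,\dots,t_k$, including ties. There are at most $n^k$ classes. The indicators in $\Phi$ are constant on each class, and we discard the classes where one of them vanishes.

Consider a remaining class, in which the $t_v$ take $j\le k$ distinct values. These values, together with $0$, determine $j$ gaps. Since $x_t^2=x_t$, the class contributes $z_1\cdots z_j\,P(z;x)$, where $z_i=\exp(-\sum s_e)$ and the sum is over the edges that span the $i$th gap. This sum is nonempty by connectivity. By Lemma \ref{lem:cone}, the numbers $u_i=\frac{1+z_i}{1-z_i}$ satisfy $\Re u_i\ge\kappa:=1/(10K)$.

It suffices to estimate $P(z;x)$ with bias at most $\delta/(2n^k)$. Define
\[z_i(\zeta)=\frac{u_i+\zeta-1}{u_i+\zeta+1},\qquad F(\zeta)=P(z(\zeta);x),\qquad h(\zeta)=\frac{2e^{T\zeta}}{\zeta(2+\zeta)},\]
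where $T=\kappa^{-1}\ln(2n^{2k}/(\kappa\delta))$. By \eqref{eq:mobius}, $F$ is analytic and bounded by $n^k$ on $\Re\zeta\ge-\kappa$. The residue theorem gives
\[P(z;x)=F(0)=\frac1{2\pi\ii}\int_{\Re\zeta=1/p}Fh\,d\zeta-\frac1{2\pi\ii}\int_{\Re\zeta=-\kappa}Fh\,d\zeta.\]
On both lines $|h(\zeta)|\le2e^{T\Re\zeta}|\zeta|^{-2}$. So the second term has magnitude at most $n^ke^{-T\kappa}/\kappa=\delta/(2n^k)$.

On the line $\Re\zeta=1/p$, the numbers $w_i(\zeta)=(z_i(\zeta)-q)/p$ lie in the unit disk, by \eqref{eq:mobius}. By Proposition \ref{prop:identity}, the first term is the expectation of
\[\frac{p^{-j}}{2\pi\ii}\int_{\Re\zeta=1/p}P(w(\zeta);\tilde x)\,h(\zeta)\,d\zeta,\]
which has magnitude at most $(n/p)^ke^{T/p}$. Summing over the classes gives bias at most $\delta/2$ and the stated bound on $|g|$.

Finally, the integrand is $e^{O(\Lambda)}$-Lipschitz and is bounded by $e^{O(\Lambda)}|\zeta|^{-2}$. Replacing each integral by a Riemann sum with $e^{O(\Lambda)}$ terms therefore changes $g$ by at most $\delta/2$.
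\end{proof}

\subsection{Separating Two Strings}

In the rest of this section, let $\lambda=\ell\log n$ and $h=\lceil\sqrt{\log\lambda}\,\rceil$.

\begin{lemma}\label{lem:separate}
There are $K=2^{O(h)}$ and $N\ge1$ such that the following holds. For any distinct $x,y\in\{0,1\}^n$, some diagram $\Phi$ of order $2^{O(h)}\log^2n$, with at most $N/(2\ell)$ edges and with $(K,N)$-tame labels, satisfies
\[|\Phi(x)-\Phi(y)|\ge\exp\big(-2^{O(h)}\log^3n\big).\]
\end{lemma}
\begin{proof}
Let $J=2^h\max(4,1/\eta_0)$, and define
\[S_0=4,\qquad S_{r+1}=\min(S_r/J,\ \lambda^4S_r^2),\qquad R=4h+3+\lceil\log\log n\rceil.\]
After $4h+3$ steps we have $\lambda^4S_r\le1/2$. Since $\lambda^4S_{r+1}\le(\lambda^4S_r)^2$, it follows that $S_R\le1/n$. In the other direction, $\ln(4/S_r)\le2^r\ln J$ by induction.

The feature $f_0(x;t)=x_t$ has $|\mathcal S_{f_0}(4,0)|\ge1-\sum_{t\ge1}e^{-4t}>1/e$. Apply Theorem \ref{thm:step} for $r=0,\dots,R-1$, with $S=S_r$, $S'=S_{r+1}$ and $E=7.98^rC\ln J$. The $r$th feature $f_r$ has order at most $4^r$. Also $\ln H_{f_{r+1}}\le4\ln H_{f_r}+O(2^r\ln J)$, so $\ln H_{f_r}=O(4^r\ln J)$. The required lower bound on $E$ is thus $O((r+1)4^r\ln J)$, and it holds for all $r$ if the constant $C$ is large.

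We obtain $f_R$, $s\le1/n$ and $|\omega|\le2.002s$. Put $\Phi(x)=\sum_tf_R(x;t)e^{(-s+\ii\omega)t}$. Since $8^R=2^{O(h)}\log^3n$,
\[|\Phi(x)-\Phi(y)|=e^{-sd}\,|\mathcal S_{f_R}(s,\omega)|\ge\exp\big(-2^{O(h)}\log^3n\big).\]

By induction, each gap parameter of $f_R$ is a nonempty product of at most $4^R$ added parameters or their conjugates. Represent these by parallel edges across the gap, and join vertex $0$ to the last position by an edge labelled $s-\ii\omega$. This exhibits $\Phi$ as a diagram of order at most $4^R=2^{O(h)}\log^2n$, with at most $16^R$ edges. Set $N=2\ell\cdot16^R\le2^{O(h)}\lambda^4$.

The label $s-\ii\omega$ is tame once $K\ge3$. A label $a\pm\ii\theta$ added in step $r$ has $a\ge\beta_0S_{r+1}$ and $|\theta|\le C_1S_r$. If $S_{r+1}=S_r/J$, then $|\theta|\le(C_1J/\beta_0)\,a$. Otherwise $N\theta^2\le NC_1^2a/(\beta_0\lambda^4)\le2^{O(h)}a$. So all labels are $(K,N)$-tame with $K=2^{O(h)}$.
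\end{proof}

\subsection{Separating Two Mixtures}\label{sec:finish}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be a set of at most $2\ell$ strings, and let $x\in X$. For each $y\in X\setminus\{x\}$, take the diagram $\Phi_y$ that Lemma \ref{lem:separate} gives for the pair $x,y$. The function
\[\prod_{y\in X\setminus\{x\}}\frac{\Phi_y-\Phi_y(y)}{\Phi_y(x)-\Phi_y(y)}\]
equals $1$ at $x$ and $0$ on the rest of $X$. Expanding it gives a linear combination of diagrams, each of order $\ell\,2^{O(h)}\log^2n$, with at most $N$ edges and with $(K,N)$-tame labels. The magnitudes of the coefficients sum to at most $\exp(\ell\,2^{O(h)}\log^3n)$. Apply Lemma \ref{lem:estimator} to each diagram, with $\delta$ the reciprocal of $4\ell$ times this bound. We get a function $g_{X,x}$ with
\[|g_{X,x}|\le e^{\Lambda},\qquad\Lambda=p^{-1}\ell\,2^{O(h)}\log^3n,\qquad\big|\BE_y[g_{X,x}]-\mathbf 1[y=x]\big|\le\frac1{4\ell}\quad\text{for all }y\in X.\]

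Let $\cD,\cD'$ be $\ell$-sparse distributions, let $X$ be the union of their supports, and let $\nu=\cD-\cD'$. Choose $x$ to maximize $|\nu(x)|$, so that $|\nu(x)|\ge\|\nu\|_1/(2\ell)$. Then
\begin{equation}\label{eq:gap}
\Big|\sum_y\nu(y)\,\BE_y[g_{X,x}]\Big|\ge|\nu(x)|-\frac{\|\nu\|_1}{4\ell}\ge\frac{d_{\mathrm{TV}}(\cD,\cD')}{2\ell}.
\end{equation}

There are at most $2^{2n\ell}$ pairs $(X,x)$. By Hoeffding's inequality, $O(\eps^{-2}n\ell^3e^{2\Lambda})$ samples estimate the means of all the $g_{X,x}$ to within $\eps/(5\ell)$, with probability at least $2/3$. Output any $\ell$-sparse $\cD'$ whose means are all within $\eps/(5\ell)$ of these estimates. One exists, namely $\cD$. By \eqref{eq:gap}, every such $\cD'$ has $d_{\mathrm{TV}}(\cD,\cD')<\eps$.
\end{proof}

\section{Faster Algorithm}\label{sec:alg}

This section proves Theorem \ref{thm:alg}, using only Lemma \ref{lem:estimator} from Section \ref{sec:sample}. Put $Q=2^{\sqrt{\log\ell}}\log n$, and note that $\log\ell\le Q^2$. We describe the algorithm over the reals. Every step tolerates errors of size $\eps\exp(-\ell Q^{O(1)}/p)$, so the real numbers involved can be rounded accordingly.

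\subsection{Decoding a Single String}

Let $J=2^{1+\lceil\sqrt{\log\ell}\rceil}$, and define scales
\[\sigma_0=2,\qquad\sigma_{r+1}=\min(\sigma_r/J,\ \ell\sigma_r^2).\]
Let $R$ be the first index with $\sigma_R\le1/n$. We have $\ell\sigma_r\le1/2$ once $r\ge\sqrt{\log\ell}+2$, and $\ell\sigma_{r+1}\le(\ell\sigma_r)^2$ for all $r$. Hence $2^R=O(Q)$. Also $\sigma_R\ge1/(Jn^2)$.

A \emph{signal} is a function $f(t)=f(x;t)$ of a position $t\in[n]$ and the unknown string $x$. Define
\[(T_sf)(t)=\sum_{u<t}e^{-s(t-u)}f(u).\]
Let $\cF_0$ consist of the signal $x_t$. Let $\cF_{r+1}$ consist of the pointwise products
\begin{equation}\label{eq:signals}
\prod_{i\in I}f_i\prod_{i\in[k]\setminus I}T_{s_i}f_i,
\end{equation}
where $k\le4$, $\emptyset\ne I\subseteq[k]$, $f_i\in\cF_r$, $\Re s_i=\sigma_{r+1}$ and $|\Im s_i|\le6\sigma_r$.

Each $\cF_r$ is closed under conjugation. For $f\in\cF_r$, the value $f(t)$ depends only on $x_1,\dots,x_t$. Unfolding \eqref{eq:signals} writes $f(t)$ as a sum over placements of a rooted tree with at most $4^r$ vertices, whose root is at $t$ and whose edges carry the labels $s_i$. In particular, $\sum_t|f(t)|\le M:=n^{4^R}$ for all $r\le R$.

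Suppose that $x_1,\dots,x_{d-1}$ are known. A \emph{level-$r$ query} asks for the value of
\[L(f,s)=\sum_{t\ge d}f(t)e^{-s(t-d)},\qquad\text{where }f\in\cF_r,\quad\Re s=\sigma_r,\quad|\Im s|\le21\sigma_r.\]
The next lemma is a constructive form of the induction step of \cite{BVW26,OAIa,OAIb}, and its analytic ingredients come from those papers.

\begin{lemma}\label{lem:round}
There are absolute constants $0<c<1<C$ with the following property. Let $r<R$ and $B\ge C\log(MJ)$. Given $x_1,\dots,x_{d-1}$ and an oracle that answers level-$(r+1)$ queries to within $e^{-12B}$, one can answer any level-$r$ query to within $e^{-cB}$. This takes $e^{O(B)}$ time and oracle calls.
\end{lemma}
\begin{proof}
Let the query be $L(f,s)$, and write $\tau=\sigma_r$ and $\sigma=\sigma_{r+1}$. By taking $C$ large, we may assume that $n$, $M$ and $1/\sigma$ are at most any fixed positive power of $e^B$. Shift positions so that $d=0$; then all signals are known at negative positions. Put
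\[W=\sqrt B/\sigma,\qquad w(t)=e^{-t^2/2W^2},\qquad\widehat f(\omega)=\sum_tw(t)f(t)e^{-\ii\omega t}.\]
The conjugate of $\widehat f(\omega)$ is the transform of $\bar f$ at $-\omega$.

\medskip\noindent\emph{Step 1: products with small total frequency.} Let $k\le4$ and $f_1,\dots,f_k\in\cF_r$. Let $|\omega_i|\le\tau$ for all $i$, and $|\sum_i\omega_i|\le\sigma$. We compute $\prod_i\widehat f_i(\omega_i)$ to within $e^{-B}$.

Expand the product as a sum over $t_1,\dots,t_k$. The terms with all $t_i<0$ are known. Group the others by $t=\max_it_i\ge0$ and by the set $I=\{i:t_i=t\}$. For fixed $I$, set $\gamma_i=\sigma$ for $i\notin I$, and $\gamma_i=-(1+k-|I|)\sigma/|I|$ for $i\in I$. Then $\sum_i\gamma_i=-\sigma$ and $\sum_i\gamma_i^2\le19\sigma^2$. Apply \eqref{eq:gauss1} to each $w(t_i)$, with $\gamma=\gamma_i$ and independent variables $\xi_i$. The terms belonging to $I$ then sum to
\[e^{W^2\sum_i\gamma_i^2/2}\ \BE\Big[e^{\ii W^2\sum_i\xi_i\gamma_i}\,L\Big(\prod_{i\in I}f_i\prod_{i\notin I}T_{s_i}f_i,\ \ \sigma+\ii\sum_i(\omega_i-\xi_i)\Big)\Big],\]
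where $s_i=\sigma+\ii(\xi_i-\omega_i)$.

The prefactor is at most $e^{9.5B}$, and the quantity inside the expectation has magnitude at most $M^4$. Except with probability $8e^{-12.5B}$, all $|\xi_i|\le5\sigma$, and then the value of $L$ is a level-$(r+1)$ query. The integrand is $e^{O(B)}$-Lipschitz in $\xi$. So we can replace the expectation over this box by a weighted sum of $e^{O(B)}$ oracle answers, with discretization error at most $e^{-12B}$. There are at most $15$ sets $I$, so the total error is at most $15e^{9.5B}(2e^{-12B}+8M^4e^{-12.5B})\le e^{-B}$.

\medskip\noindent\emph{Step 2: a quarter of the spectrum.} Let $\eta=e^{-B/10}$, and let $m$ be a multiple of $4$ with $1/\eta\le m\le2/\eta$. Then $\tau/m\le\sigma$. Put $a_j=\widehat f(j\tau/m)$ for $j\in[m]$. We find at least $m/4$ indices $j$ together with estimates $\tilde a_j$ such that $|\tilde a_j-a_j|\le2\eta$.

Step 1 gives $a_j\bar a_j$ to within $e^{-B}$, and hence $|a_j|$ to within $e^{-B/2}$. Call $j$ \emph{large} if the estimate of $|a_j|$ is at least $\eta$. If at least $m/4$ indices are not large, we take $\tilde a_j=0$ for those indices.

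Otherwise, for each integer $0\le h\le m/2$ there is an index $j_h$ such that $j_h$ and $j_h+h$ are both large. Indeed, there are at least $m/2$ candidates, and fewer than $m/4+m/4$ of them fail. Let $b_h=a_{j_h+h}\,\bar a_{j_h}$, and note that $b_0>0$. The product $b_{h+1}\bar b_h$ has four factors, total frequency $\tau/m$, and magnitude at least $\eta^4/16$. So Step 1 gives its argument to within $O(e^{-0.6B})$. Adding these arguments gives every $\arg b_h$ to within $O(e^{-B/2})$, modulo $2\pi$.

Now let $h\le m/2$ be large; there are at least $m/4$ such $h$. The product $a_h\bar b_h$ has three factors, total frequency zero, and magnitude at least $\eta^3/8$. So we obtain $\arg a_h$ to within $O(e^{-B/2})$. Together with the estimate of $|a_h|$, this gives $a_h$ to within $O(Me^{-B/2})\le2\eta$.

\medskip\noindent\emph{Step 3: continuation.} By linear programming, find a complex sequence $f^*$ on the same $n$ positions such that
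\begin{itemize}
\item $f^*$ agrees with $f$ at negative positions;
\item the real and imaginary parts of each $f^*(t)$ have magnitude at most $M$;
\item the real and imaginary parts of $\widehat{f^*}(j\tau/m)-\tilde a_j$ have magnitude at most $3\eta$, for each index $j$ found in Step 2.
\end{itemize}
The sequence $f$ is feasible. We output $L(f^*,s)$.

To bound the error, let $\Delta=f^*-f$. It is supported on $0\le t<n$, and $\|\Delta\|_1\le M':=3nM$. The function $G(\zeta)=\sum_tw(t)\Delta(t)e^{-\zeta t}$ satisfies $|G|\le M'$ and $|G'|\le nM'$ on $\Re\zeta\ge0$. At the indices found in Step 2 we have $|G(\ii j\tau/m)|\le7\eta$. Hence $|G(\ii\omega)|\le3nM'\eta$ on a subset of $[0,\tau]$ of measure at least $\tau/4$. By Theorem \ref{thm:twoconst}, there is an absolute $\theta>0$ such that
\[|G(s-\xi)|\le3nM'\eta^\theta\qquad\text{for all real $\xi$ with }|\xi|\le\tau/2.\]
Now take $\xi$ normal with variance $W^{-2}$. By \eqref{eq:gauss2},
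\[\BE\big[G(s-\xi)\mathbf 1_{|\xi|\le\tau/2}\big]=\sum_t\Delta(t)e^{-st}\ \BP\big(|\xi+t/W^2|\le\tau/2\big).\]
Note that $\tau^2W^2\ge B$. For $0\le t\le\tau W^2/4$, the probability on the right is at least $1-2e^{-B/32}$. For larger $t$, we have $|e^{-st}|\le e^{-B/4}$. Therefore
\[|L(f^*,s)-L(f,s)|=\Big|\sum_t\Delta(t)e^{-st}\Big|\le3nM'\eta^\theta+2M'e^{-B/32}\le e^{-cB}\]
for a suitable absolute $c>0$.
\end{proof}

For $f\in\cF_R$ and $s$ with $\Re s=\sigma_R$ and $|\Im s|\le21\sigma_R$, define $\Phi_{f,s}(x)=\sum_tf(x;t)e^{-st}$. This is a diagram with order and number of edges at most $4^R$. Its labels are $(K,N)$-tame for
\begin{equation}\label{eq:KN}
N=2\ell\cdot4^R,\qquad K=72J\cdot4^R=Q^{O(1)}.
\end{equation}
This is clear for the label $s$. A label $\sigma_{r+1}+\ii\omega$ from \eqref{eq:signals} has $|\omega|\le6\sigma_r$, so either $|\omega|\le6J\sigma_{r+1}$ or $\ell\omega^2\le36\sigma_{r+1}$.

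\begin{proposition}\label{prop:decode}
There are $\alpha=\exp(-Q^{O(1)})$ and an explicit family $\cN$ of $\exp(Q^{O(1)})$ diagrams $\Phi_{f,s}$, closed under conjugation, with the following property. Let $\varphi_1,\dots,\varphi_D$ be the real and imaginary parts of the functions $\Phi/M$, for $\Phi\in\cN$. Given numbers within $\alpha$ of $\varphi_1(x),\dots,\varphi_D(x)$, a deterministic algorithm outputs $x$ in time $\exp(Q^{O(1)})$.
\end{proposition}
\begin{proof}
Let $B_0=C\log(MJ)$ and $B_{r+1}=12B_r/c$, increasing $C$ if necessary so that $e^{-cB_0}\le1/4$. Since $2^R=O(Q)$ and $\log M=4^R\log n$, we have $B_R=Q^{O(1)}$.

Suppose first that every $\Phi_{f,s}(x)$ is available to within $e^{-cB_R-1}$, and that $x_1,\dots,x_{d-1}$ have been found. At level $R$,
\[L(f,s)=e^{sd}\Big(\Phi_{f,s}(x)-\sum_{t<d}f(t)e^{-st}\Big),\qquad|e^{sd}|\le e.\]
So we can answer level-$R$ queries to within $e^{-cB_R}$. Applying Lemma \ref{lem:round} recursively, we can answer level-$r$ queries to within $e^{-cB_r}$, in total time $\exp(O(\sum_rB_r))$. The level-$0$ query with $s=2$ has value $x_d+\sum_{t\ge1}x_{d+t}e^{-2t}\in[x_d,x_d+0.16]$, so its answer determines $x_d$. We repeat this for $d=1,\dots,n$.

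It remains to make the family finite. A diagram $\Phi_{f,s}$ is specified by the shape of the recursion \eqref{eq:signals}, for which there are $\exp(O(4^R))$ choices, and by the imaginary parts of at most $4^R$ labels. These lie in $[-42,42]$, and $\Phi_{f,s}(x)$ is $nM$-Lipschitz in each of them. Rounding them towards zero on a grid of mesh $\exp(-Q^{O(1)})$ gives $\cN$.
\end{proof}

In particular, for any $x\ne y$ there is an $i$ with $|\varphi_i(x)-\varphi_i(y)|>\alpha$.

\subsection{Finding the Heavy Components}

Choose $\xi_1,\dots,\xi_D$ independently and uniformly from $[0,1]$, and let $\psi=\frac1D\sum_i\xi_i\varphi_i$. Then $|\psi|\le1$. For $x\ne y$ and $\beta>0$, the probability that $|\psi(x)-\psi(y)|<\beta$ is at most $2\beta D/\alpha$. Set
\[\beta=\frac{\alpha}{10\ell^2D},\qquad\Gamma=(2/\beta)^\ell=\exp(\ell Q^{O(1)}),\qquad\delta=\Gamma^{-10}.\]
Let $x^{(1)},x^{(2)},\dots$ be the strings in the support of $\cD$, and put $\psi_j=\psi(x^{(j)})$. With probability at least $9/10$, the $\psi_j$ are pairwise at distance at least $\beta$. We assume this from now on. Note that $\Gamma\ge20\ell^2/\alpha$.

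The \emph{test functions} are $\psi^k$ for $0\le k<2\ell$, and $\psi^k\varphi_i$ for $0\le k<\ell$ and $i\le D$. For a signed measure $\nu$, write $\nu(\chi)=\sum_x\nu(x)\chi(x)$.

\begin{lemma}\label{lem:heavy}
Let $\nu$ be a signed measure on the support of $\cD$ with $\|\nu\|_1\le1$. Suppose that for each test function $\chi$ we are given $\tilde\nu(\chi)$ within $\delta$ of $\nu(\chi)$. Then in time $\exp(\ell Q^{O(1)})$ we can find a signed measure $\nu'$ on the support of $\cD$ with $\|\nu-\nu'\|_1\le1/2$.
\end{lemma}
\begin{proof}
Write $c_j=\nu(x^{(j)})$, and extend $\tilde\nu$ linearly. For a polynomial $U$, let $\|U\|$ be the sum of the magnitudes of its coefficients. The Lagrange polynomials $U_j$ for the nodes $\psi_j$ have degree less than $\ell$ and satisfy $\|U_j\|\le\Gamma$.

For each $y\in\delta\BZ\cap[-1,1]$, use linear programming to look for a real polynomial $U$ of degree less than $\ell$ with
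\begin{equation}\label{eq:LP}
\|U\|\le\Gamma,\qquad|U(y)-1|\le\ell\Gamma\delta,\qquad\big|\tilde\nu\big((\psi-y)\psi^kU(\psi)\big)\big|\le3\Gamma\delta\quad(0\le k<\ell).
\end{equation}
If one is found, put $\tilde c=\tilde\nu(U(\psi))$. If $|\tilde c|\ge1/(8\ell)$, run the decoder of Proposition \ref{prop:decode} on the numbers $\tilde\nu(U(\psi)\varphi_i)/\tilde c$, and record its output with weight $\tilde c$. The measure $\nu'$ uses one recorded weight for each recorded string.

Suppose that $(y,U)$ satisfies \eqref{eq:LP}. The last constraints hold for $\nu$ with the bound $5\Gamma\delta$. Combining them with the coefficients of $U_i$ gives
\begin{equation}\label{eq:isolate}
|c_i(\psi_i-y)U(\psi_i)|\le5\Gamma^2\delta\qquad\text{for every }i.
\end{equation}
Let $\psi_j$ be the node nearest to $y$. Every other node is at distance at least $\beta/2\ge1/\Gamma$ from $y$, so $|c_iU(\psi_i)|\le5\Gamma^3\delta$ for $i\ne j$. Hence, for each $\varphi\in\{1,\varphi_1,\dots,\varphi_D\}$,
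\begin{equation}\label{eq:single}
\big|\tilde\nu(U(\psi)\varphi)-c_jU(\psi_j)\varphi(x^{(j)})\big|\le\Gamma\delta+5\ell\Gamma^3\delta\le\Gamma^4\delta.
\end{equation}

We first show that every record is correct. If $|\tilde c|\ge1/(8\ell)$, then by \eqref{eq:single} the inputs to the decoder are within $16\ell\Gamma^4\delta\le\alpha$ of the values $\varphi_i(x^{(j)})$. So the decoder returns $x^{(j)}$. Also $|c_jU(\psi_j)|\ge1/(10\ell)$, so \eqref{eq:isolate} gives $|\psi_j-y|\le50\ell\Gamma^2\delta$. Since $|U'|\le\ell\Gamma$ on $[-1,1]$, it follows that $|U(\psi_j)-1|\le3\Gamma^4\delta$. Therefore $|\tilde c-c_j|\le4\Gamma^4\delta\le1/(4\ell)$.

We next show that $x^{(j)}$ is recorded whenever $|c_j|\ge1/(4\ell)$. Take $y$ within $\delta$ of $\psi_j$. Then $U_j$ satisfies \eqref{eq:LP}, so the linear program returns some $U$. This $U$ has $|U(\psi_j)-1|\le2\ell\Gamma\delta$, and \eqref{eq:single} gives $|\tilde c|\ge1/(8\ell)$.

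Thus $\nu$ and $\nu'$ differ by at most $1/(4\ell)$ on each of the at most $\ell$ strings in the support of $\cD$, and both vanish elsewhere.
\end{proof}

\subsection{Finishing the Algorithm}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Each test function $\chi$ is a linear combination of $\exp(\ell Q^{O(1)})$ products of at most $2\ell$ members of $\cN$, with coefficients whose magnitudes sum to at most $1$. By \eqref{eq:KN}, Lemma \ref{lem:estimator} applies to each product. Taking real parts, we obtain a function $g_\chi$ with
\[|\BE_x[g_\chi]-\chi(x)|\le\delta/2\quad\text{for all }x,\qquad|g_\chi|\le e^\Lambda,\qquad\Lambda=\ell Q^{O(1)}/p,\]
which can be evaluated in time $e^{O(\Lambda)}$.

Use $\eps^{-2}e^{O(\Lambda)}$ samples to estimate the mean of each $g_\chi$ under $\cD$ to within $\eps\delta/6$. Whenever the algorithm discovers a string $x$, simulate the same number of traces of $x$, and estimate each $\BE_x[g_\chi]$ to within $\eps\delta/6$. By a union bound over the test functions and the support of $\cD$, we may assume that all these estimates are accurate, with failure probability at most $1/10$.

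We construct signed measures $\mu_0=0,\mu_1,\dots$ on the support of $\cD$ with $\|\cD-\mu_i\|_1\le2^{-i}$. Given $\mu_i$ with $2^{-i}>\eps$, let $\nu=2^i(\cD-\mu_i)$. Since $\|\mu_i\|_1\le2$, our estimates give $\sum_x\nu(x)\BE_x[g_\chi]$ to within $2^i\eps\delta/2\le\delta/2$. Since $\|\nu\|_1\le1$, this sum is within $\delta/2$ of $\nu(\chi)$. So Lemma \ref{lem:heavy} applies, and we set $\mu_{i+1}=\mu_i+2^{-i}\nu'$.

After $\lceil\log\eps^{-1}\rceil$ iterations, $\|\cD-\mu_i\|_1\le\eps$. Replace the negative weights by zero and normalize. The result is within $2\eps$ of $\cD$ in $\ell_1$ norm, and so within $\eps$ in total variation distance. The total cost is $\eps^{-2}e^{O(\Lambda)}$, and the failure probability is at most $1/5$.
\end{proof}

\section{Improved Bounds for Small $p$}\label{sec:smallp}

As in \cite{Nar21}, we reduce to a larger retention probability. We do so by reweighting the estimators, which preserves the dependence on $\eps$.

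\begin{proof}[Proof of Theorem \ref{thm:smallp}]
Write $\Lambda_0$ for $\Lambda_1$ or $\Lambda_2$. If $\Lambda_0\ge n$, output the empirical distribution of the traces of length $n$. This takes $\eps^{-2}(2/p)^{O(n)}$ samples and time, which is within the claimed bound. So assume $\Lambda_0<n$, and put $p'=\sqrt{\Lambda_0/n}$ and $q'=1-p'$. If $p\ge p'$, then $\Lambda_0/p\le\sqrt{n\Lambda_0}$ and there is nothing to prove.

Suppose $p<p'$. Both algorithms use traces only through Lemma \ref{lem:estimator}, with $\log(1/\delta)=O(\Lambda_0)$. Apart from these estimators, the resource bounds involve only factors of $e^{O(\Lambda_0)}$ that do not depend on $p$. Let $g$ be the estimator for retention probability $p'$ and bias $\delta/2$, so that $|g|\le e^{O(\Lambda_0/p')}=e^{O(\sqrt{n\Lambda_0})}$. For $T=C\sqrt{n\Lambda_0}$ with $C$ a large constant, define
\[g'(v)=g(v)\,\mathbf 1[|v|\le T]\,(p'/p)^{|v|}(q'/q)^{n-|v|}.\]
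The probability that a trace of $x$ equals $v$ is $p^{|v|}q^{n-|v|}$ times the number of occurrences of $v$ as a subsequence of $x$. So the mean of $g'$ at retention probability $p$ equals the mean of $g(v)\mathbf 1[|v|\le T]$ at retention probability $p'$. Since $T\ge6np'$, the Chernoff bound shows that the truncation changes this mean by at most $2^{-T}\max|g|\le\delta/2$. Finally, $|g'|\le p^{-T}\max|g|=\exp(O(\sqrt{n\Lambda_0}\log(2/p)))$. Using $g'$ in place of $g$ proves the theorem.
\end{proof}

\section{Lower Bound}\label{sec:lower}

Following \cite{BCFSS19}, we use strings that contain a single $1$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $k=2\ell-1$, $a=\lfloor n/2\rfloor-\ell$ and $b=n-1-k-a$. Then $b\ge a\ge n/4$. For $0\le j\le k$, give the string $0^{a+j}\,1\,0^{b+k-j}$ the weight $2^{1-k}\binom kj$. The even values of $j$ define a distribution $\cD_0$, and the odd values define $\cD_1$. Each is supported on $\ell$ strings, and the supports are disjoint.

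Traces in which the $1$ is deleted have the same probabilities under $\cD_0$ and $\cD_1$. For the trace $0^r10^s$, the difference of the two probabilities is the coefficient of $u^rv^s$ in
\[G(u,v)=p\,2^{1-k}X^aY^b(Y-X)^k,\qquad\text{where }X=q+pu,\quad Y=q+pv.\]
Let $|u|=|v|=1$ and $\rho^2=|1-u|^2+|1-v|^2$. Then $|X|^2=1-pq|1-u|^2$, and similarly for $Y$. Also $|Y-X|\le\sqrt2\,p\rho$. Maximizing over $\rho$ gives
\[|G(u,v)|\le2^{1-k}(\sqrt2\,p\rho)^ke^{-pqa\rho^2/2}\le2\Big(\frac{pk}{2eqa}\Big)^{k/2}\le2\Big(\frac{2p\ell}{qn}\Big)^{\ell-1/2}.\]
The polynomial $G$ has at most $n^2$ coefficients. By Cauchy--Schwarz and Parseval, their magnitudes sum to at most $n\max|G|$. So the two trace distributions are within total variation distance $n\,(2p\ell/(qn))^{\ell-1/2}$.

An algorithm with $\eps<1/2$ distinguishes $\cD_0$ from $\cD_1$ with probability at least $2/3$. Hence its number of samples times this distance is at least $1/3$.
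\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tight}]
For $\ell\le n$, the upper bound is Theorem \ref{thm:alg}. For $\ell>n$, the algorithm that keeps only the traces of length $n$ takes $e^{O(n)}$ samples and time. For the lower bound, apply Theorem \ref{thm:lower} with population size $\lfloor\min(\ell,\,n/8,\,qn/(4p))\rfloor=\Theta(m)$. This gives $2^{\Omega(m)}/(3n)=2^{\Omega(m)}$ samples.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCFSS19} F.~Ban, X.~Chen, A.~Freilich, R.~A. Servedio, and S.~Sinha. Beyond trace reconstruction: Population recovery from the deletion channel. In \emph{FOCS}, 2019.

\bibitem{BVW26} A.~Burudgunte, P.~Valiant, and H.~Wang. Quasipolynomial trace reconstruction. arXiv:2607.04073, 2026.

\bibitem{Chase21} Z.~Chase. Separating words and trace reconstruction. In \emph{STOC}, 2021.

\bibitem{CDLSS21} X.~Chen, A.~De, C.~H. Lee, R.~A. Servedio, and S.~Sinha. Polynomial-time trace reconstruction in the smoothed complexity model. In \emph{SODA}, 2021.

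\bibitem{DOS17} A.~De, R.~O'Donnell, and R.~A. Servedio. Optimal mean-based algorithms for trace reconstruction. In \emph{STOC}, 2017.

\bibitem{DST16} A.~De, M.~Saks, and S.~Tang. Noisy population recovery in polynomial time. In \emph{FOCS}, 2016.

\bibitem{DRWY12} Z.~Dvir, A.~Rao, A.~Wigderson, and A.~Yehudayoff. Restriction access. In \emph{ITCS}, 2012.

\bibitem{MS13} A.~Moitra and M.~Saks. A polynomial time algorithm for lossy population recovery. In \emph{FOCS}, 2013.

\bibitem{Nar21} S.~Narayanan. Improved algorithms for population recovery from the deletion channel. In \emph{SODA}, 2021. arXiv:2004.06828.

\bibitem{NP17} F.~Nazarov and Y.~Peres. Trace reconstruction with $\exp(O(n^{1/3}))$ samples. In \emph{STOC}, 2017.

\bibitem{OAIa} OpenAI. Uniform quasipolynomial-time trace reconstruction. Preprint, \url{github.com/openai/math}, October 5, 2026.

\bibitem{OAIb} OpenAI. A latest-anchor induction with spectrally compact masks for worst-case trace reconstruction. Preprint, \url{github.com/openai/math}, October 5, 2026.

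\bibitem{OAIc} OpenAI. Quantitative lower bounds for trace reconstruction. Preprint, \url{github.com/openai/math}, September 24, 2026.

\bibitem{Ransford} T.~Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.

\end{thebibliography}
\end{document}
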